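\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Oct}{\mathbb O}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfV}{\mathbf V}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfN}{\mathbf N}
\newcommand{\bfK}{\mathbf K}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
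\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title{Matching of Bernstein centers for exceptional dual pair correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\times G'$ be a dual pair, with one member of type $G_2$, in a split group of type $E_n$. Savin and Woodbury matched the spherical Hecke algebras of $G$ and $G'$ on the spherical vectors of the minimal representation. Over a $p$-adic field we match the full Bernstein centers, on all vectors outside a supercuspidal summand. This summand is zero for $E_7$ and has to be removed for $E_6$. Over a local field of positive characteristic we match all excursion operators on the whole minimal representation. In that case the correspondence is therefore functorial for the semisimple parameters of all irreducible representations.
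\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with uniformizer $\varpi$ and residue field of order $q$ and characteristic $p$. Let $\deg:W_F\to\Z$ be the degree map of its Weil group. Let $G\times G'$ be one of the split dual pairs of Table~\ref{table}, in a split adjoint group $\bfG$. We identify groups with their $F$-points. The minimal representation $(\Pi,\bfV)$ of $\bfG$ is the irreducible spherical representation whose Satake parameter is the image of $\mathrm{diag}(q^{1/2},q^{-1/2})$ under the subregular $\SL_2$.

\begin{table}[h]
$$
\begin{array}{l||c|c|c|c}
\bfG & D_5 & E_6 & E_7 & E_8\\ \hline
G' & \PGL_2 & \PGL_3 & G_2 & G_2\\ \hline
G & G_2 & G_2 & \PGSp_6 & F_4\\ \hline
\text{excluded supercuspidals of }G & \text{non-generic} & \text{non-generic} & \text{none} & \text{all}
\end{array}
$$
\caption{The dual pairs}\label{table}
\end{table}

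There is a natural embedding $r:\wh G'\to\wh G$ of dual groups; for $D_5$ its image is a long root $\SL_2$. Let $s$ be the image of $\mathrm{diag}(q^{1/2},q^{-1/2})$ under a principal $\SL_2$ of the centralizer of $r(\wh G')$. A parameter $\varphi:W_F\to\wh G'$ gives the parameter
$$ r_*\varphi(\gamma)=r(\varphi(\gamma))\,s^{\deg\gamma} $$
of $G$. Let $K\subset G$ and $K'\subset G'$ be hyperspecial. For $p$-adic $F$, Savin and Woodbury \cite{SW} proved that the Hecke operator attached to a character $f$ of $\wh G$ acts on $\bfV^{K\times K'}$ as the Hecke operator attached to $g\mapsto f(r(g)s)$. (Their list also contains $G_2\times S_3$, for which $\bfV$ is completely decomposed in \cite{HMS}.)

Our purpose is to remove the restriction to spherical vectors. The Hecke algebras are then replaced by the Bernstein centers $\fZ(G)$ and $\fZ(G')$, whose elements we view as functions of irreducible representations. Let $\varphi_\pi$ denote the semisimple parameter of $\pi$ constructed by Fargues and Scholze \cite{FS}; in positive characteristic it is that of Genestier and Lafforgue \cite{GL}, by \cite{LH}. For $f\in\C[\wh G^n]^{\wh G}$ and $\gamma\in W_F^n$ we have the \emph{excursion operators} $z_{f,\gamma}\in\fZ(G)$ and $z'_{f,\gamma}\in\fZ(G')$ given by
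$$ z_{f,\gamma}(\sigma)=f(\varphi_\sigma(\gamma_1),\dots,\varphi_\sigma(\gamma_n)),\qquad
z'_{f,\gamma}(\pi)=f(r_*\varphi_\pi(\gamma_1),\dots,r_*\varphi_\pi(\gamma_n)). $$
Let $\bfV^\circ$ be the direct summand of $\bfV$ obtained by discarding the isotypic components of the supercuspidal representations of $G$ named in the last row of Table~\ref{table}.

\begin{theorem}\label{thmA}
Assume that $F$ is $p$-adic. There is a homomorphism $\wt r:\fZ(G)\to\fZ(G')$, not necessarily unital, such that:
\begin{itemize}
\item[(i)] $\Pi(z)=\Pi(\wt r(z))$ on $\bfV^\circ$, for every $z\in\fZ(G)$;
\item[(ii)] $\wt r(z_{f,\gamma})(\pi)=z'_{f,\gamma}(\pi)$ whenever $\pi$ is not supercuspidal.
\end{itemize}
Moreover:
\begin{itemize}
\item[(iii)] if $\bfG$ is of type $E$, every $G\times G'$-endomorphism of $\bfV^\circ$ is given by an element of $\fZ(G')$.
\end{itemize}
\end{theorem}

The theorem of \cite{SW} is obtained by taking $n=1$ and $\deg\gamma=1$, and restricting to $\bfV^{K\times K'}\subset\bfV^\circ$. For $E_7$ we have $\bfV^\circ=\bfV$. For $E_6$, (i) is false with $\bfV$ in place of $\bfV^\circ$, but becomes true if $z$ is constant on $L$-packets; see Section~\ref{sec:E67}. The statement to expect on the whole of $\bfV$ is thus a matching of excursion operators. We prove it in every positive characteristic.

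\begin{theorem}\label{thmB}
Assume that $F$ has positive characteristic. Then $\Pi(z_{f,\gamma})=\Pi(z'_{f,\gamma})$ on $\bfV$, for all $n$, $f$ and $\gamma$. In particular, $\varphi_\sigma$ is conjugate to $r_*\varphi_\pi$ for every irreducible subquotient $\sigma\otimes\pi$ of $\bfV$.
\end{theorem}

We do not prove Theorem~\ref{thmB} for $p$-adic fields. There, Theorem~\ref{thmA} gives $\varphi_\sigma=r_*\varphi_\pi$ unless $\pi$ is supercuspidal or $\sigma$ is an excluded supercuspidal.

Theorem~\ref{thmA} is a $p$-adic counterpart of the correspondence of infinitesimal characters \cite{HPS,Li}. For classical pairs, cuspidal supports were matched by Kudla \cite{Ku}, and Bernstein centers, for pairs of type II, by Moss and Trias \cite{MT}. The closest work on our pairs is that of Gan and Savin \cite{GS04,GS23}, who proved Howe duality for the $p$-adic pairs in $E_6$ and $E_7$. Their results concern irreducible quotients of $\bfV$. We pass from these to $\bfV$ itself by the Plancherel theorem. For $E_8$ we do not use Howe duality. We use instead one more Jacquet module, and a finiteness theorem, both in Section~\ref{sec:Jac}. Theorem~\ref{thmB} is proved in the last section by a global argument.

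\section{The Bernstein center}

In this section $H$ is a split reductive group. Representations are smooth, and $i_P$ and $r_N$ denote normalized induction and Jacquet functors.

\subsection{Components}

We refer to \cite{BD,Re}. Every representation $W$ is the direct sum of its Bernstein components $W_\fs$, and $\fZ(H)=\prod\fZ_\fs$. Let $\fs$ be the component of a supercuspidal representation $\tau$ of the Levi factor of $P=MN$, and let $X$ be the torus of unramified characters of $M$. Then $\fZ_\fs=\C[X]^\Gamma$ for a finite group $\Gamma$, and $I_\fs=i_P(\tau\otimes\C[X])$ is a projective generator of the component. It is free over $\C[X]$. If $W$ is finitely generated, its vectors fixed by an open compact subgroup form a finite $\fZ(H)$-module. An element $z\in\fZ(H)$ acts on a Jacquet module $r_N(W)$ as the element $\xi\mapsto z(i_P\xi)$ of $\fZ(M)$.

\subsection{Semisimple parameters}

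Fix $\ell\neq p$ and an isomorphism $\C\cong\overline{\mathbb Q}_\ell$. We use the following properties.
\begin{itemize}
\item[(P1)] The functions $z_{f,\gamma}$ belong to the Bernstein center, and their values at $\pi$ determine $\varphi_\pi$ up to conjugacy \cite[I.9]{FS}.
\item[(P2)] The map $\pi\mapsto\varphi_\pi$ is compatible with parabolic induction, twists by characters, products, and homomorphisms inducing an isomorphism of adjoint groups. It is the usual one for tori and $\GL_n$ \cite[Theorem I.9.6]{FS}. In particular, for $n=1$ and $\deg\gamma=1$, the element $z_{f,\gamma}$ acts on spherical vectors as the Hecke operator with Satake transform $f$.
\item[(P3)] Let $\tau$ be a cuspidal automorphic representation of $H$ over a global function field, with central character of finite order, unramified outside a finite set $S$. There is a continuous $\ell$-adic Galois representation into $\wh H$, unramified outside $S$, whose restriction to the Weil group of any place $u$ has semisimplification $\varphi_{\tau_u}$ \cite{Laf,GL,LH}.
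\end{itemize}

\subsection{Some general lemmas}

\begin{lemma}\label{lem:unitary}
Let $W$ have an invariant inner product. If $z\in\fZ(H)$ vanishes on all irreducible subquotients of $W$, then $zW=0$.
\end{lemma}
\begin{proof}
Let $w\in W$ be fixed by an open compact subgroup $K_0$. We may assume that $w$ generates $W$. Every maximal ideal in the support of the finite module $W^{K_0}$ annihilates an irreducible quotient of $W$. By the Nullstellensatz, a power of $z$ kills $w$. The adjoint $z^*$ lies in $\fZ(H)$, so it commutes with $z$. Hence $z^2v=0$ implies $\|z^*zv\|=0$, and then $\|zv\|=0$. Therefore $zw=0$.
\end{proof}

If $W$ is a representation of $H_1\times H$ and $\pi$ is an irreducible representation of $H$, we write the maximal $\pi$-isotypic quotient of $W$ as $\Theta(\pi)\otimes\pi$.

\begin{lemma}\label{lem:end}
Let $W$ be a representation of $H_1\times H$ lying in the component $\fs$ of $H$. Assume:
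\begin{itemize}
\item[(a)] the $H$-maps $W\to C_c^\infty(H)$ have no common kernel;
\item[(b)] the set $X^\circ$ of $\chi\in X$ such that $\pi_\chi=i_P(\tau\chi)$ is irreducible and $\End_{H_1}(\Theta(\pi_\chi))=\C$ is Zariski dense.
\end{itemize}
Then $\End_{H_1\times H}(W)=\fZ_\fs$.
\end{lemma}
\begin{proof}
The module $C_c^\infty(H)_\fs$ is projective, so it embeds in a sum of copies of $I_\fs$. Consider the maps $\lambda:W\to\C[X]$ that are coordinates of $H$-maps $W\to I_\fs$. By (a) they have no common kernel. In particular, $\fZ_\fs$ acts faithfully.

An endomorphism $A$ acts on $\Theta(\pi_\chi)\otimes\pi_\chi$, for $\chi\in X^\circ$, by a scalar $a(\chi)$. Both $X^\circ$ and $a$ are $\Gamma$-invariant, and
$$ \lambda(A^jw)=a^j\lambda(w)\quad\text{on }X^\circ $$
for all $\lambda$, $w$ and $j$. Choose $\lambda(w)\neq0$ and put $b=\lambda(Aw)/\lambda(w)$. Then $b^j\lambda(w)\in\C[X]$ for all $j$, so $b\in\C[X]$. Since $b=a$ on $X^\circ$ outside a hypersurface, $b$ is $\Gamma$-invariant and every $\lambda$ kills $(A-b)W$. Thus $A=b$.
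\end{proof}

\begin{lemma}\label{lem:generic}
Let $H$ be semisimple, $Q=LU$ a maximal parabolic subgroup, and $\nu$ a non-trivial algebraic character of $L$. If $\End_L(\xi)=\C$, then $\End_H(i_Q(\xi|\nu|^t))=\C$ for all but finitely many real $t$.
\end{lemma}
\begin{proof}
Since $\fZ(L)$ acts on $\xi$ by scalars, all irreducible subquotients of $\xi$ have the same cuspidal support $(M,\tau)$. Put $\xi_t=\xi|\nu|^t$. By the geometric lemma, the irreducible subquotients of the kernel of $r_Ui_Q\xi_t\to\xi_t$ have cuspidal supports $w(M,\tau|\nu|^t)$, with $w$ outside the Weyl group of $L$. Now $w\nu$ differs from $\nu$ and has the same length, so the two differ on the connected center of $L$. For all but finitely many $t$, therefore, none of these subquotients has the central character of $\xi_t$. Frobenius reciprocity then gives $\End_H(i_Q\xi_t)=\End_L(\xi_t)$.
\end{proof}

\section{Our groups}\label{sec:groups}

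Up to isogeny, each of $G$ and $G'$ is the fixed group of a pinned automorphism of a subgroup of $\bfG$ generated by root subgroups. This is triality on $D_4$ for $G_2$, and an involution of $2A_1$, $2A_2$, $A_5$ or $E_6$ for its centralizer. Hence $G\times G'\to\bfG$ is a homomorphism of Chevalley groups over $\Z$ that respects split maximal tori. This defines the pair in every characteristic.

Let $\beta$ be the branch vertex of the diagram of $\bfG$ and $\omega_\beta$ its fundamental weight. Then $\bfV$ is the spherical constituent of the principal series with real parameter
$$\lambda_0=\rho-\omega_\beta.$$
From now until Section~\ref{sec:charp}, $F$ is $p$-adic. In this case $\bfV$ is known to be unitarizable \cite{KS}.

\subsection{The pairs in $E_6$ and $E_7$}

The following facts are due to Gan and Savin; see \cite{GS04}, \cite[\S1, \S3, Theorems 8.2, 8.5 and 15.1--15.3]{GS23}, and also \cite{SWe} for (G1). Let $\theta(\pi)$ be the cosocle of $\Theta(\pi)$.
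\begin{itemize}
\item[(G1)] The space of Whittaker coinvariants of $\bfV$ with respect to $G$ is the Gelfand--Graev representation of $G'$.
\item[(G2)] Big theta lifts, in either direction, have finite length. For $\pi$ an irreducible representation of $G'$, the lift $\theta(\pi)$ is irreducible or zero, and it is generic if $\pi$ is tempered and generic. Both assertions about $\theta(\pi)$ exclude the self-dual representations of $\PGL_3$.
\item[(G3)] If $\pi$ is a self-dual discrete series representation of $\PGL_3$, then $\theta(\pi)$ is the sum of an irreducible generic representation and an irreducible non-generic supercuspidal one. They lie in the same $L$-packet of \cite{GSLLC}.
\item[(G4)] Only one discrete series representation of $G_2$ is neither generic nor supercuspidal, and its lift to $\PGSp_6$ is zero.
\item[(G5)] The correspondences are functorial with respect to $r$ for non-tempered representations, whose parameters are defined by the Langlands classification.
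\end{itemize}

\subsection{The pair in $E_8$}

Let $\Oct$ be the split octonion algebra. Let $J$ be the split exceptional Jordan algebra, with identity $e$, trace form $\langle\ ,\ \rangle$, adjoint $y^\#$, and $x\times y=(x+y)^\#-x^\#-y^\#$. Write $\Oct^0$ and $J^0$ for the elements of trace zero. A subspace of either is \emph{null} if all products in it vanish. We have
\begin{equation}\label{eq:e8}
\mathfrak e_8=\mathfrak g_2\oplus\ff_4\oplus(\Oct^0\otimes J^0).
\end{equation}
For $m=1,2$ let $P_m=M_mN_m\subset G_2$ be the stabilizer of an $m$-dimensional null subspace. Then $M_m\cong\GL_2$, and $N_2$ is a Heisenberg group. We take the simple roots of $F_4$ to be
$$ a_1=\epsilon_1-\epsilon_2,\quad a_2=\epsilon_2-\epsilon_3,\quad a_3=\epsilon_3,\quad a_4=\tfrac12(\epsilon_0-\epsilon_1-\epsilon_2-\epsilon_3), $$
and let $Q_j=L_jU_j$ be the maximal parabolic subgroup that omits $a_j$. Then $U_1$ is a Heisenberg group and $L_1\cong\GSp_6$. The groups $Q_4$ and $Q_3$ are the stabilizers of a null line and a null plane in $J^0$, and they map onto the general linear groups of these spaces. Moreover $[L_4,L_4]=\Spin_7$.

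Let $Z$ be the highest root subgroup of either $G_2$ or $F_4$. It is the center of the radical of a Heisenberg parabolic subgroup $\bfM\bfN$ of $\bfG$, and $\bfM$ acts on it by a character $i$. The Killing form $\kappa$ and an additive character $\psi$ identify the characters of $\bfN$ with the elements of degree $-1$ in $\mathfrak e_8$. Let $\cO$ be the minimal nilpotent orbit and $\Omega$ its set of elements of degree $-1$; this is the $\bfM$-orbit of highest weight vectors.
\begin{itemize}
\item[(M1)] Only $\cO$ and $\{0\}$ occur in the character expansion of $\bfV$ at the identity. For a non-trivial character $\chi$ of $Z$, the space $\bfV_{Z,\chi}$ is the irreducible Heisenberg representation of $\bfN$ \cite{KS,Sa,GS05}.
\item[(M2)] There is an exact sequence $0\to C_c^\infty(\Omega)\to\bfV_Z\to\bfV_{\bfN}\to0$. The group $\bfN$ acts at $x\in\Omega$ by the character $x$, and $\bfM$ acts geometrically, twisted by $|i|^5$ \cite[Theorem 6.1]{MS}.
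\item[(M3)] Let $Z\subset F_4$. An element of $\Omega$ that is trivial on $U_1$ is a six-tuple in $\Oct^0$ spanning a null subspace. There is a surjection $r_{U_1}(\bfV)\to\bfV(E_7)\otimes|i|^{-1}$ whose kernel has no supercuspidal $G_2$-constituent. Here $\bfV(E_7)$ is the minimal representation of $E_7$ \cite[Propositions 4.4 and 5.2]{SW}.
\item[(M4)] Let $Z\subset G_2$. Up to fixed twists, the $\GL_2\times F_4$-module $r_{N_2}(\bfV)$ has a filtration whose pieces, from the bottom, are $\Ind_{Q_3}^{F_4}C_c^\infty(\GL_2)$, $\Ind_{B\times Q_4}^{\GL_2\times F_4}C_c^\infty(\GL_1)$ and $\bfV_{\bfN}$. Here $B$ is a Borel subgroup, and the $C_c^\infty(\GL_m)$ are regular representations \cite[\S7]{MS}.
\end{itemize}
Finally, on the dual side $r(G_2)\subset\Spin_7=[\wh L_1,\wh L_1]$ and $s=i^*(q)$, where $i^*$ is the central cocharacter of $\wh L_1$ dual to $i$ \cite[\S4]{SW}.

\section{The proof for $p$-adic fields}

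We write $\bfV_\fs$ for the components of $\bfV$ with respect to $G'$. In type $E$ we prove (iii) one component at a time, and we see that $\fZ_\fs$ acts faithfully on $\bfV^\circ_\fs$ when this space is non-zero. Applied to $\Pi(z)$, this defines $\wt r(z)$ and proves (i). On the remaining components we put $\wt r(z)=0$.

\subsection{$\bfG=E_6$ and $E_7$}\label{sec:E67}

\begin{lemma}\label{lem:planch}
Let $W\neq0$ be a $G'$-submodule of $\bfV$. The tempered $\pi$ such that $\Hom_{G'}(W,\pi)\ne0$ do not lie in a set of Plancherel measure zero.
\end{lemma}
\begin{proof}
Since $\lambda_0$ is real, each matrix coefficient of $\bfV$ is bounded by a multiple of the spherical function. For a dominant cocharacter $\mu$ of $\bfG$, the value of the latter at $\mu(\varpi)$ is at most $q^{\langle\lambda_0,\mu\rangle}\Xi(\mu(\varpi))$, where $\Xi$ is Harish-Chandra's function. For any $\mu$ it is thus bounded by a polynomial in $\mu$ times $q^{-m(\mu)}$, where $m(\mu)=\max_w\langle w\omega_\beta,\mu\rangle$.

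The weight $\omega_\beta$ is the highest weight of $\wedge^3V_{27}$ for $E_6$, and of $\wedge^4V_{56}$ for $E_7$. Let $\mu$ be a dominant cocharacter of $G'$. For $E_6$, the module $V_{27}$ contains seven copies of the standard representation of $\mathfrak{sl}_3$, and $\wedge^3V_{27}$ is self-dual. Writing $\mu=(\mu_1,\mu_2,\mu_3)$ with sum zero, we get $m(\mu)\ge\max(3\mu_1,-3\mu_3)\geq\frac32\langle\rho_{G'},\mu\rangle$. For $E_7$, the module $V_{56}$ contains six copies of $\Oct^0$. With $\alpha_s,\alpha_l$ the short and long simple roots of $G_2$,
$$ m(\mu)\ge4\langle2\alpha_s+\alpha_l,\mu\rangle\ge\tfrac43\langle5\alpha_s+3\alpha_l,\mu\rangle=\tfrac43\langle\rho_{G'},\mu\rangle. $$
So the matrix coefficients restrict to Harish-Chandra Schwartz functions on $G'$. Fix $0\ne w\in W$. For $\pi$ tempered and $x\in\pi$,
$$ v\mapsto\int_{G'}(\Pi(g)v,w)\,\pi(g^{-1})x\,dg $$
is a $G'$-map $W\to\pi$. If these maps vanished for almost all $\pi$, the Plancherel formula \cite{Wa} would give $(w,w)=0$.
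\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} for $E_6$ and $E_7$]
If $\fs=\{\pi\}$ is supercuspidal, then $\bfV_\fs=\Theta(\pi)\otimes\pi$ is unitary of finite length, so $\Theta(\pi)=\theta(\pi)$. By (G2) and (G3), $\bfV^\circ_\fs$ is irreducible or zero.

Let $\fs$ be any other component. It is generic, since the proper Levi subgroups of $G'$ are tori or $\GL_2$. By Bushnell and Henniart \cite{BH}, $\fZ_\fs$ is the endomorphism algebra of the $\fs$-component of the Gelfand--Graev representation. Let $A$ be an endomorphism of $\bfV_\fs^\circ$. Since $\bfV$ and $\bfV^\circ$ have the same Whittaker coinvariants, (G1) shows that $A$ acts on those of $\bfV_\fs^\circ$ as a unique $z'\in\fZ_\fs$. Thus $W=(A-z')\bfV^\circ_\fs$ has no Whittaker coinvariants.

Suppose that $W\neq0$. Almost every tempered representation outside the discrete series is irreducibly induced, hence generic, and is not self-dual if $G'=\PGL_3$. By Lemma~\ref{lem:planch}, $W$ maps onto some $\pi$ which is either of this kind or in the discrete series. Since $W$ is also a quotient of $\bfV$, it has a quotient $\sigma\otimes\pi$ where $\sigma$ is an irreducible summand of $\theta(\pi)$ which is not excluded. By (G4), $\pi$ is generic. By (G2) and (G3), so is $\sigma$. This is a contradiction, so $A=z'$, which proves (iii) and (i).

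The irreducible non-tempered $\pi=i_P(\tau\chi)$ are Zariski dense in $\fs$, and their lifts are non-zero by (G1). By (G5) and (P2), the two sides of (ii) agree at these points. Hence they agree on $\fs$.
\end{proof}

\begin{remark}
Let $\bfG=E_6$. By (G2) and unitarity, the complement of $\bfV^\circ$ is a sum of irreducible representations $\sigma\otimes\pi$. By the estimate above, each $\pi$ is square integrable. So these summands are exactly the non-generic ones described in (G3). It follows that $\Pi(z)=\Pi(\wt r(z))$ on all of $\bfV$ if $z$ is constant on $L$-packets.

Now let $\pi$ be the Steinberg representation, $\fs$ its component, and $z$ the idempotent of the supercuspidal summand of $\theta(\pi)$. Then $z$ is non-zero on $\bfV_\fs$ and zero on $\bfV^\circ_\fs$, where $\fZ_\fs$ acts faithfully. So no element of $\fZ(G')$ matches $z$ on $\bfV$.
\end{remark}

\subsection{$\bfG=D_5$}

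By \cite[Theorem 4.3]{MS}, the $G_2\times\GL_2$-module $\bfV\otimes|\det|^{1/2}$ is a quotient of the normalized Jacquet module of $\bfV(E_6)$ along a maximal parabolic subgroup $Q$ of $\PGL_3$. The excluded representations are the same for the two pairs. So (i) holds with
$$ \wt r(z)(\pi)=\wt r_{E_6}(z)\big(i_Q(\pi\otimes|\det|^{1/2})\big). $$
In $G_2(\C)$, the cocharacter dual to $\det$ is the coroot of the $\SL_2$ that centralizes $r(\wh G')$. Hence (ii) follows from (P2) and the case $E_6$.

\subsection{$\bfG=E_8$}

The next two propositions are proved in Section~\ref{sec:Jac}.

\begin{proposition}\label{prop:general}
If $\fs$ is not supercuspidal, then $\bfV_\fs$ satisfies condition (b) of Lemma~\ref{lem:end}.
\end{proposition}

\begin{proposition}\label{prop:cusp}
If $\pi$ is supercuspidal, then $\Theta(\pi)$ is a direct sum of irreducible representations $\sigma$, each of which is supercuspidal or has $\sigma_{U_1}\neq0$.
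\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmA} for $E_8$]
We first check condition (a) of Lemma~\ref{lem:end}. Take $Z\subset F_4$. A non-zero $v\in\bfV$ is not fixed by $Z$, by the Howe--Moore theorem. So it has a non-zero image in some $\bfV_{Z,\chi}$ with $\chi\neq1$. The space $\bfN/Z$ is a sum of two $G_2$-stable Lagrangians, each isomorphic to $F^7\oplus(\Oct^0)^3$. By (M1), and since $G_2$ has no non-trivial characters, $\bfV_{Z,\chi}=C_c^\infty(F^7\oplus(\Oct^0)^3)$ with the natural action. The triples that generate $\Oct$ are dense, and their orbits are closed and free. Restriction to a suitable one of these orbits is a $G_2$-map $\bfV\to C_c^\infty(G_2)$ that does not kill $v$.

By Lemma~\ref{lem:end} and Proposition~\ref{prop:general}, $\End(\bfV_\fs)=\fZ_\fs$ if $\fs$ is not supercuspidal. If $\fs$ is supercuspidal, then $r_{U_1}(\bfV_\fs)=\bfV(E_7)_\fs\otimes|i|^{-1}$ by (M3). This is irreducible or zero, by the case $E_7$. By Proposition~\ref{prop:cusp}, the same holds for $\bfV_\fs^\circ$. This proves (iii) and (i).

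Define $\cS:\fZ(F_4)\to\fZ(\PGSp_6)$ by $\cS(z)(\xi)=z(i_{Q_1}(\xi\otimes|i|^{-1}))$. On the quotient of $r_{U_1}(\bfV)=r_{U_1}(\bfV^\circ)$ given by (M3), $z$ acts both as $\wt r(z)$ and as $\wt r_{E_7}(\cS(z))$. By faithfulness,
$$ \wt r=\wt r_{E_7}\circ\cS. $$
The elements $i^*(q)^{\pm1}$ are conjugate in the centralizer of $r(G_2)$. So (ii) follows from (P2) and the case $E_7$.
\end{proof}

\section{Jacquet modules for $E_8$}\label{sec:Jac}

\subsection{The parabolic subgroup $P_1$}

Let $\nu$ be the character of $Q_4$ on its null line, and put
$$ R=\{(g,h)\in\GL_2\times Q_4\mid\det g=\nu(h)\}. $$
Let $Y$ be the $8$-dimensional spin representation of $\Spin_7$, a split quadratic space.

\begin{proposition}\label{prop:P1}
The $\GL_2\times F_4$-module $\bfV_{N_1}$ has a filtration whose pieces, from the bottom, are:
\begin{enumerate}
\item $\ind_R^{\GL_2\times F_4}\omega$, where $U_4$ acts trivially on $\omega$, and $\SL_2\times\Spin_7$ acts by the Weil representation of $\SL_2\times\Or(Y)$;
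\item a module without supercuspidal $\GL_2$-constituents;
\item a module on which the center of $\GL_2$ acts through a finite dimensional algebra.
\end{enumerate}
\end{proposition}
\begin{proof}
The cocharacter that defines $P_1$ defines a parabolic subgroup $\bfM'\bfN'$ of $\bfG$, with $\bfM'$ of type $A_1\times E_6$. The Lie algebra of $\bfN'$ is graded, with
$$ \fn_1=F^2\otimes J,\qquad\fn_2=J,\qquad\fn_3=F^2,\qquad [u\otimes x,u'\otimes y]=(u\wedge u')\,x\times y. $$
The Lie algebra of $N_1$ is $(F^2\otimes e)\oplus Fe\oplus\fn_3$. We use the same letters for subalgebras and their groups. The pieces will come from the surjections
$$ \bfV_{\fn_3}\to\bfV_{\fn_2+\fn_3}\to\bfV_{\bfN'} $$
by taking $N_1$-coinvariants. The last module has finite length over $\bfM'$, whose center contains that of $\GL_2$. This is (3).

Take $Z\subset G_2$. For a suitable basis $u_1,u_2$ of $F^2$,
$$ \bfN/Z=F\oplus(u_2\otimes J)\oplus\fn_2\oplus\fn_3/Z. $$
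Write characters accordingly as $(a,b,c,d)$. The group $u_1\otimes J$ is the radical of a parabolic subgroup of $\bfM$ of type $E_6$. With suitable signs, $u_1\otimes y$ acts by
\begin{equation}\label{eq:action}
(a,b,c,0)\mapsto(a+\langle b,y\rangle+\langle c,y^\#\rangle,\ b+c\times y,\ c,\ 0).
\end{equation}
By the Bruhat decomposition, $\Omega$ consists of the translates under $u_1\otimes J$ of the vectors with a single non-zero coordinate, of rank one if it lies in $J$.

\emph{The first kernel.} By (M2), it is the space of compactly supported functions on $\Omega\cap\{d=0,\ c\ne0\}$. This set is fibered over the rank one elements $c$. By \eqref{eq:action}, the fiber is $J_c=J/\ker(c\times\cdot)$, a $10$-dimensional space with the non-degenerate quadratic form $\langle c,y^\#\rangle$. On $C_c^\infty(J_c)$ the group $u_1\otimes J$ acts by translations and $u_2\otimes J$ by characters. So this is the irreducible Heisenberg representation attached to $F^2\otimes J_c$.

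Taking coinvariants for $Fe\subset\fn_2$ imposes $\Tr c=0$. These $c$ are the non-zero null vectors of $J^0$. They form one orbit under $\GL_2\times F_4$, with stabilizer $R$. For such $c$ we have $c\times e=-c$ and $\langle c,e^\#\rangle=0$, so $e$ is a non-zero isotropic vector of $J_c$. Taking coinvariants for $F^2\otimes e$ therefore gives the Heisenberg representation $\omega$ attached to $F^2\otimes(e^\perp/Fe)$.

The center of $L_4$ grades $J$ in degrees $-2,\dots,2$, with dimensions $1,8,9,8,1$. The vector $c$ has degree $2$ and $e$ has degree $0$. The form on $J_c$ pairs degree $j$ with degree $-2-j$. So $J_c$ has dimensions $1,8,1$ in degrees $-2,-1,0$. Hence $e^\perp/Fe=Y$, and $U_4$ acts trivially on it. By Schur's lemma, the action of $\SL_2\times(\Spin_7U_4)$ on $\omega$ differs from the Weil representation by a character. This group is perfect, so we have (1).

\emph{The second kernel.} It is the space of compactly supported sections of an $\bfM'$-equivariant sheaf on the non-trivial characters $(b',b)$ of $(u_1\otimes J)\oplus(u_2\otimes J)$. Suppose that $b\neq0$. By (M2), the stalk is zero unless $b$ has rank one. It is then the space of $b'$-coinvariants of $C_c^\infty(F)$, where $u_1\otimes y$ acts by translation by $\langle b,y\rangle$. This is one-dimensional if $b'\in Fb$ and zero otherwise.

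By $\SL_2$-equivariance, the sheaf is supported on the tensors $u\otimes b$ with $b$ of rank one, and its stalks are lines. The stabilizer of $u$ in $\SL_2$ is unipotent, and acts on the stalk by a character. This character is invariant under a torus of $\SL_2$ that rescales $u$, because $E_6$ can rescale $b$ by the inverse factor. So it is trivial. The second kernel is thus parabolically induced as an $\SL_2$-module, which gives (2).
\end{proof}

\begin{lemma}\label{lem:spin}
Let $\tau$ be an irreducible supercuspidal representation of $\GL_2$. The representation $\xi=(\omega\otimes\tau^\vee)_{\SL_2}$ of $R/\SL_2=Q_4$ satisfies $\End_{L_4}(\xi)=\C$.
\end{lemma}
\begin{proof}
The restriction of $\tau$ to $\SL_2$ is a sum of distinct supercuspidal representations $\tau_j$. So $\xi=\bigoplus\xi_j$, where $\xi_j$ is the theta lift of $\tau_j$ to $\Or(Y)$. These lifts are non-zero, irreducible and distinct \cite[Chapter 3]{MVW}. They are unitary, because $\tau_j\otimes\xi_j$ is a summand of $\omega$. Since $\nu$ is surjective, $L_4$ permutes them transitively. It therefore suffices to show that every $\Spin_7$-invariant pairing between $\xi_i$ and $\xi_j^\vee$ is $\Or(Y)$-invariant.

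Let $Y_a\subset Y$ be the quadric of vectors of norm $a$. Taking Whittaker coinvariants for $\SL_2$ shows that $\xi_j$ is a summand of some $C_c^\infty(Y_a)$ with $a\neq0$. So is its complex conjugate $\xi_j^\vee$. We are reduced to showing that a $\Spin_7$-invariant distribution on $Y_a\times Y$ is $\Or(Y)$-invariant. Both groups are transitive on $Y_a$, with stabilizers $G_2$ and $\Or_7$ acting on $Y\cong F\oplus\Oct^0$. By Frobenius descent, it suffices to show that the surjection
$$ C_c^\infty(\Oct^0)_{G_2}\to C_c^\infty(\Oct^0)_{\Or_7} $$
is injective. This can be checked on each level set of the norm. A non-zero level set is one $G_2$-orbit, and carries an $\Or_7$-invariant measure. The null cone consists of two $G_2$-orbits, and carries two independent $\Or_7$-invariant distributions: the point mass at $0$, and the invariant measure, which converges at $0$. In each case the two spaces of coinvariants have the same dimension.
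\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
For $\chi$ in a dense Zariski open set, $\pi_\chi$ is irreducible. It has the form $i_{P_m}(\tau)$, where either $m=2$, or $m=1$ and $\tau$ is supercuspidal. By Frobenius reciprocity, $\Theta(\pi_\chi)\otimes\tau$ is the maximal $\tau$-isotypic quotient of $r_{N_m}(\bfV)$.

Consider the two upper pieces in (M4) or in Proposition~\ref{prop:P1}. On the top piece, the center of $\GL_2$ has finitely many eigenvalues. The middle piece has no supercuspidal constituents, and in (M4) it is induced from characters of $B$ of which one coordinate is fixed. So, after shrinking the open set, some element of $\fZ(\GL_2)$ kills both pieces and is non-zero at $\tau$. Then only the bottom piece contributes.

Up to a fixed twist, we obtain $\Theta(\pi_\chi)=i_{Q_3}(\tau^\vee)$ if $m=2$, with $\tau^\vee$ pulled back to $L_3$, and $\Theta(\pi_\chi)=i_{Q_4}(\xi)$ if $m=1$. In both cases the inducing representation has only scalar endomorphisms. Twisting $\tau$ by $|\det|^t$ twists it as in Lemma~\ref{lem:generic}. So the induced representation has only scalar endomorphisms at all but finitely many points of each line $\chi|\det|^{\mathbb R}$. These points are Zariski dense.
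\end{proof}

\subsection{A finiteness theorem}

For a related result over the reals, see Loke and Savin \cite{LS}. Our argument lowers the level of a vector by moving it, as in the lattice model proofs of classical Howe duality \cite[Chapter 5]{MVW}.

\begin{lemma}\label{lem:unstable}
If $X\in\overline\cO$ has $\ff_4$-component zero, then $0$ lies in the closure of $G_2\cdot X$.
\end{lemma}
\begin{proof}
Using \eqref{eq:e8}, write $X=X'+\phi$ with $X'\in\mathfrak g_2$ and $\phi\in\Hom(J^0,\Oct^0)$. In the grading attached to $Z\subset F_4$, the element $X$ has no component of degree $-2$. Its component of degree $-1$ is then a limit of multiples of conjugates of $X$, so it lies in $\Omega\cup\{0\}$. This component is the restriction of $\phi$ to the $6$-dimensional top graded piece $S$ of $J^0$. By (M3), $\phi(S)$ is null. The same holds for every $F_4$-translate of $S$.

The translates of $S$ span $J^0$. The translates of $\wedge^2S$ span $\wedge^2J^0$, since $\wedge^2S$ is the part of degree $2$, and both irreducible summands, of dimensions $52$ and $273$, have vectors of that degree. Hence $V=\phi(J^0)$ is commutative and spanned by elements of square zero. If $x,y\in\Oct^0$ commute, then $xy$ is a scalar. If also $x^2=0$, then $x(xy)=0$ forces $xy=0$. So $V$ is null.

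Let $T\in\ff_4$. Since $X\in\overline\cO$, the element $[X,[X,T]]$ is a constant times $\kappa(X,T)X=0$. The $\Oct^0\otimes J^0$-component of the bracket of two elements of $V\otimes J^0$ vanishes, since it is given on the first factor by the commutator of octonions. Hence $[[X',\phi],T]=0$ for all $T$. Thus $[X',\phi]=0$, that is, $X'V=0$.

If $V\neq0$, then $X'$ lies in the parabolic subalgebra that stabilizes $V$. The corresponding cocharacter contracts $X$ to an element of $\mathfrak g_2\cap\overline\cO$. If $V=0$, then $X$ is already such an element. Such an element is nilpotent, so it can be contracted to $0$.
\end{proof}

\begin{proposition}\label{prop:finite}
For every open compact subgroup $K_0\subset F_4$, the $G_2$-module $\bfV^{K_0}$ is finitely generated. In particular, every $\Theta(\pi)$ is admissible.
\end{proposition}
\begin{proof}
Let $\cL\subset\mathfrak e_8$ be a $K_0$-stable lattice compatible with \eqref{eq:e8}, and let $\Lambda$ be its dual with respect to $\psi\circ\kappa$. By Lemma~\ref{lem:unstable} and compactness, there is an integer $d\geq1$ with the following property. If $X\in\overline\cO\cap\Lambda$ has $\ff_4$-component in $p^d\Lambda$, then
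\begin{equation}\label{eq:contract}
g_X(X+p^d\Lambda)\subset p\Lambda\quad\text{for some }g_X\in G_2.
\end{equation}
Put $\bfK_n=\exp(p^n\cL)$. For large $n$, the group $\bfK_{n-d}/\bfK_n$ is abelian, and its characters are
$$ \exp T\mapsto\psi(p^{-n}\kappa(X,T)),\qquad X\in\Lambda/p^d\Lambda. $$
Let $v$ be fixed by $K_0$ and $\bfK_n$, and write it as a sum of eigenvectors $v_X$. Suppose that $n$ exceeds a bound independent of $v$. By (M1), each coset $X$ that occurs has a representative in $\overline\cO$. Its $\ff_4$-component lies in $p^d\Lambda$, because $\exp(p^{n-d}\cL\cap\ff_4)\subset K_0$.

By \eqref{eq:contract}, the group $g_X^{-1}\bfK_{n-1}g_X$ lies in $\bfK_{n-d}$, and the character $X$ is trivial on it. So $g_Xv_X$ is fixed by $\bfK_{n-1}$. Let $e_0$ be the operator of averaging over $K_0$. It commutes with $G_2$ and preserves $\bfV^{\bfK_{n-1}}$, and
$$ v=\sum_X g_X^{-1}\,(e_0g_Xv_X). $$
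By induction, $\bfV^{K_0}$ is generated by its intersection with one finite dimensional space $\bfV^{\bfK_{n_0}}$.
\end{proof}

\subsection{Lifts of supercuspidal representations}

\begin{proof}[Proof of Proposition~\ref{prop:cusp}]
The summand $\Theta(\pi)\otimes\pi$ of $\bfV$ is unitary and admissible, hence semisimple. Let $W$ be an irreducible summand. Assume that $W_{U_1}=0$ and that $W_{U_j}\neq0$ for some $j\in\{2,3,4\}$. We derive a contradiction.

Let $\bfM_j\bfN_j\subset\bfG$ be the parabolic subgroup defined by the same cocharacter as $Q_j$, and write $\bfN=\bfN_1$. We claim that
\begin{equation}\label{eq:inj}
W_{U_j}\to\bfV_{\bfN_j}\quad\text{is injective.}
\end{equation}
Let $a$ be a value of the cocharacter that contracts $\bfN_j$. If $v\in W$ maps to zero in $\bfV_{\bfN_j}$, then for each $w\in W$ we have $(\Pi(a^m)v,w)=0$ for large $m$. By Casselman's theorem \cite[\S4]{Ca}, for large $m$ this number is the value at $(a^mv,\bar w)$ of a perfect pairing between $W_{U_j}$ and the opposite Jacquet module of $\overline W$. The element $a$ acts invertibly and locally finitely on $W_{U_j}$. So the value is also zero for $m=0$. Thus $v$ is zero in $W_{U_j}$, as claimed.

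The non-zero weights of the torus of $F_4$ on $\mathfrak e_8$ are the roots of $F_4$, and the weight spaces of long roots lie in $\ff_4$.

Let $j=2$ or $3$. The weights of $C=\bfN\cap\bfM_j$ are among $a_1$ and $a_1+a_2$. So $C$ is an abelian subgroup of $F_4$, with $U_1\subset CU_j$ and $\bfN\subset C\bfN_j$. Choose a character $\chi$ of $C$ such that $(W_{U_j})_{C,\chi}\neq0$. Since $W_{U_1}=0$, it is non-trivial. By (M2), $(\bfV_{\bfN_j})_{C,\chi}$ has dimension at most one. By \eqref{eq:inj} it contains $\pi$, a contradiction.

Let $j=4$. Let $C\subset L_4$ be the abelian group with roots $\epsilon_1+\epsilon_2$, $\epsilon_1+\epsilon_3$ and $\epsilon_2+\epsilon_3$. It acts non-trivially on $W_{U_4}$, for otherwise $\Spin_7$ would act trivially and $W_{U_1}\neq0$. Its non-trivial characters are conjugate under $\SL_3\subset L_4$. So $(W_{U_4})_{C,\chi}\neq0$ for a character $\chi$ which is non-trivial only on the root $\epsilon_2+\epsilon_3$. By \eqref{eq:inj}, the map
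\begin{equation}\label{eq:map}
\bfV\to(\bfV_{\bfN_4})_{C,\chi}
\end{equation}
is non-zero on $W$. It factors through $\bfV_Z$. On $C_c^\infty(\Omega)$ it factors through restriction to those characters of $\bfN$ that are supported on the weights $\epsilon_1$, $\epsilon_1-\epsilon_2$ and $\epsilon_1-\epsilon_3$. None of these weights is the sum of $\epsilon_2+\epsilon_3$ and a root. So the root subgroup of $\epsilon_2+\epsilon_3$ fixes each of these characters. Since $\chi$ is non-trivial on that subgroup, \eqref{eq:map} kills $C_c^\infty(\Omega)$. It therefore factors through $\bfV_{\bfN}$, and on $W$ it factors through $W_{U_1}=0$. This is again a contradiction.
\end{proof}

\section{The proof in positive characteristic}\label{sec:charp}

Let $F$ be the completion of $k=\mathbb F_q(t)$ at $t=0$, and let $\A$ be the ring of adeles of $k$. We deduce matching over $F$ from the unramified matching at the other places. Such a use of Chebotarev's theorem is familiar for cusp forms; see for instance \cite{GLo}. We need it for arbitrary functions, in the spirit of Xue's extension \cite{Xue} of the excursion operators.

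\subsection{The automorphic minimal representation}

The next lemma is the function field case of a theorem of Ginzburg, Rallis and Soudry \cite{GRS}. We include a proof.

\begin{lemma}\label{lem:auto}
The restricted tensor product of the minimal representations of the groups $\bfG(k_u)$ embeds in the space of square integrable automorphic forms. In particular, $\bfV$ is unitarizable.
\end{lemma}
\begin{proof}
The spherical Borel Eisenstein series $E(\lambda)$ has constant term $\sum_wc_w(\lambda)e^{w\lambda+\rho}$, where
$$ c_w(\lambda)=\prod_{\alpha>0,\ w\alpha<0}c(\langle\lambda,\alpha^\vee\rangle),\qquad c(x)=\frac{q-q^{-x}}{1-q^{1-x}}. $$
We have $c(0)=-1$. The function $c$ has a simple pole at $1$, and no zero or pole at larger integers. The only positive root orthogonal to $\lambda_0$ is $\beta$. Let $\beta_1,\beta_2,\beta_3$ be its neighbors. The set $\Sigma$ of roots with $\langle\lambda_0,\alpha^\vee\rangle=1$ consists of the $\beta+\beta_i$ and the simple roots other than $\beta$. Put $x_\alpha=\langle\lambda,\alpha^\vee\rangle-1$ and $y=\langle\lambda,\beta^\vee\rangle$. The product $\Delta=\prod_{\alpha\in\Sigma}x_\alpha$ is $s_\beta$-invariant. So the constant term of $y^{-1}\Delta E$ is
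$$ \sum_{w\beta>0}\frac{f_w(\lambda)+c(y)f_w(s_\beta\lambda)}{y},\qquad f_w=\Delta\,c_w\,e^{w\lambda+\rho}. $$
Each term is holomorphic at $\lambda_0$, with value $(\partial_\beta+c'(0))f_w(\lambda_0)$. Since $E$ has the same singularities as its constant term \cite[IV.1]{MW}, the function $y^{-1}\Delta E$ has a value $\vartheta$ at $\lambda_0$.

Near $\lambda_0$, the function $f_w$ is a unit times $e^{w\lambda+\rho}\prod x_\alpha$, the product being over the $\alpha\in\Sigma$ with $w\alpha>0$. This product is empty only for $w=w_0s_\beta$. That term, and no other, contains a logarithm. So $\vartheta\neq0$. Any other $w$ contributes only if the product has one factor $x_\alpha$, with $\alpha$ not orthogonal to $\beta$.

For such $\alpha$, the weight $\lambda_0$ is in the interior of the cone spanned by $\Sigma\setminus\{\alpha\}$. Indeed, using $s_\beta$ and relabeling, we may take $\alpha=\beta+\beta_1$. All coefficients of simple roots in $\lambda_0$ are positive. Those of $\beta$ and its neighbors, $(m;m_1,m_2,m_3)$, are in some order
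$$ (6;\tfrac72,\tfrac72,5),\quad(15;8,11,11),\quad(36;\tfrac{37}2,25,\tfrac{57}2),\quad(105;53,71,86) $$
in the four cases. So $m=b_2+b_3$ with $0<b_i<m_i$, and we may give $\beta+\beta_i$ the coefficient $b_i$.

Hence every exponent $w\lambda_0$ of $\vartheta$ is a strictly negative combination of simple roots. By Langlands' criterion \cite[I.4.11]{MW}, $\vartheta$ is square integrable. Being a spherical Hecke eigenvector, it generates an irreducible representation, whose local components have parameter $\lambda_0$.
\end{proof}

\begin{lemma}\label{lem:sph}
Over any local field of positive characteristic, the spherical vector $v_0\in\bfV$ is killed by $z_{f,\gamma}-z'_{f,\gamma}$ if $n=1$ and $\deg\gamma=1$.
\end{lemma}
\begin{proof}
The difference acts on $v_0$ as an element $T$ of the Hecke algebra of $G\times G'$ with respect to $K_0=K\times K'$. By the Cartan decomposition,
$$ \|\Pi(T)v_0\|^2=\sum_\mu(T^**T)(\mu(\varpi))\,\vol(K_0\mu(\varpi)K_0)\,(\Pi(\mu(\varpi))v_0,v_0). $$
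Take $\|v_0\|=1$. By Macdonald's formulas, each factor depends only on $q$, $f$ and the root data. By Theorem~\ref{thmA}, or \cite{SW}, the sum vanishes for a $p$-adic field with the same $q$.
\end{proof}

\subsection{Excursion operators in one variable}

\begin{proposition}\label{prop:one}
Let $f$ be a character of $\wh G$ and $\gamma\in W_F$. Then $D=z_{f,\gamma}-z'_{f,\gamma}$ kills $\bfV$.
\end{proposition}
\begin{proof}
Put $H=G\times G'$. Suppose that $Dv\neq0$. Since $\bfG(k)$ is dense in $\bfG(F)$, Lemma~\ref{lem:auto} gives a vector $v'$ at the other places such that the automorphic form $Dv\otimes v'$ is non-zero at the identity. Let $\phi$ be the restriction of $v\otimes v'$ to $H(\A)$. Then $D\phi\neq0$. There is a finite set $S$ of places, containing $t=0$, outside which $v'$ is spherical. The function $\phi$ is fixed by an open compact subgroup $K_0$ which is hyperspecial outside $S$. By Lemma~\ref{lem:sph}, $D_u\phi=0$ for $u\notin S$, where $D_u$ is the operator attached to $f$ and a Frobenius element $\Fr_u$.

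Let $\mathcal A$ be the tensor product of $\fZ(H(F))$ and the spherical Hecke algebras outside $S$. By Harder's finiteness theorem, up to unramified twist there are finitely many pairs $(M_j,\tau_j)$, consisting of a standard Levi subgroup and a cuspidal automorphic representation, whose induced representation has $K_0$-fixed vectors. We take $\tau_j$ with central character of finite order, and let $\varrho_j$ be given by (P3). The twists of $\tau_j$ are parametrized by the connected center $X_j$ of $\wh M_j$. The action on the induced representations gives a homomorphism
$$ \mathcal A\to B=\prod_j\C[X_j]. $$
Let $A$ be its image. The algebra $B$ is already finite over the image of one Hecke algebra. So $A$ is finitely generated, and $B$ is finite over $A$.

The kernel of $\mathcal A\to A$ kills $\phi$. Indeed, suppose that $a\phi\neq0$, and take $P=MN$ minimal such that the constant term $(a\phi)_P$ is non-zero. This constant term is cuspidal, so it has compact support on each fiber of the degree map of $M$. It therefore pairs non-trivially with a compactly supported, cuspidal, $K_0$-invariant function $h$ on $N(\A)M(k)\backslash H(\A)$. So the transpose of $a$ does not kill $h$. By Fourier transform along the center of $M$, it is non-zero on the $K_0$-fixed vectors of some representation induced from a cuspidal one. Then $a$ is non-zero on the contragredient, so its image in $B$ is non-zero.

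For $\delta$ in the Weil group of $k$, define $d(\delta)\in B$ by
$$ d(\delta)(x)=f(g)-f(r(g')s^{\deg\delta}),\qquad(g,g')=\varrho_j(\delta)x^{\deg\delta},\quad x\in X_j. $$
By (P2) and (P3), the images of $D$ and $D_u$ are $d(\gamma)$ and $d(\Fr_u)$. Let $I\subset A$ be the ideal generated by the $d(\Fr_u)$ for $u\notin S$. It kills $\phi$, so $d(\gamma)\notin I$. By Krull's intersection theorem for the $A$-module $B/I$, we have $d(\gamma)\notin I+\mathfrak m^nB$ for some maximal ideal $\mathfrak m$ of $A$ and some $n$. Choose a linear form $\lambda$ on $B$ that vanishes on $I+\mathfrak m^nB$ and not on $d(\gamma)$.

The form $\lambda$ is a finite combination of derivatives at points of the $X_j$. Decompose the representation with character $f$ into eigenspaces for $X_j$ and $s$. We see that $\lambda(d(\delta))$ is a finite sum of terms $(\deg\delta)^mb^{\deg\delta}h(\delta)$, where $h$ is a continuous $\ell$-adic class function on the Galois group unramified outside $S$. The functions $\deg\delta$, and $b^{\deg\delta}$ for an $\ell$-adic unit $b$, extend continuously to that group. So we can write
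$$ \lambda(d(\delta))=\sum_ib_i^{\deg\delta}h_i(\delta),\qquad|b_1|_\ell>|b_2|_\ell>\cdots, $$
with $h_i$ continuous and $h_1\neq0$. The left side vanishes at all $\Fr_u$. By Chebotarev's theorem, every element of the Galois group is a limit of Frobenius elements whose degrees tend to infinity. Dividing by $b_1^{\deg\delta}$ and passing to the limit gives $h_1=0$, a contradiction.
\end{proof}

\subsection{Conjugacy of parameters}

In $\Spin_7$ and $F_4$, homomorphisms that are conjugate element by element need not be conjugate; see \cite{Lar,CG}. For our parameters this does not happen.

\begin{lemma}\label{lem:conj}
Let $\varphi$ and $\varphi'$ be semisimple parameters of $G$ and $G'$. If $\varphi(\gamma)$ is conjugate to $r_*\varphi'(\gamma)$ for every $\gamma\in W_F$, then $\varphi$ is conjugate to $r_*\varphi'$.
\end{lemma}
\begin{proof}
A semisimple homomorphism into $G_2(\C)$ is determined up to conjugacy by its $7$-dimensional character \cite{Gr,Lar}. This settles $\wh G=G_2$.

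Let $\wh G=\Spin_7$. Comparing characters, we see that $\varphi$ has non-zero invariants in the spin representation. By semisimplicity they form a non-degenerate subspace. So $\varphi$ fixes an anisotropic vector, and can be conjugated into $G_2(\C)$. The first case applies.

Let $\wh G=F_4$. Choose a positive power $\Phi$ of a Frobenius element that is central in the images of both parameters. After conjugating $\varphi$, both send $\Phi$ to the same element $t$. After replacing $\Phi$ by a power, the Zariski closure of $t^\Z$ is a torus. Its centralizer $L$ is a Levi subgroup containing both images. It is also the centralizer of every non-zero power of $t$.

The parameters are conjugate element by element in $L$. Indeed, if $\deg\gamma\neq0$, they send some power of $\gamma$ to the same non-zero power of $t$. So any element that conjugates their values at $\gamma$ lies in $L$. If $\deg\gamma=0$, apply this to $\gamma\Phi$.

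We have $t=r(\varphi'(\Phi))s^{\deg\Phi}$. In the standard coordinates for $F_4$, with $i^*$ along $\epsilon_0$, the logarithm of the hyperbolic part of $t$ is
$$ (x_0,x_1,x_2,x_3),\qquad x_0\neq0,\quad x_1+x_2+x_3=0. $$
This vector is central in the Lie algebra of $L$, so $L$ is proper.

Suppose that $L$ is not of type $B_3$. Then $[L,L]$ is a product of groups $\SL_m$ and $\Sp_{2m}$. Extending their standard representations, we embed $L$ in a product of a torus and groups $\GL_m$ and $\GSp_{2m}$ with the same derived group. A semisimple homomorphism into $\GL_m$ is determined by its character, and one into $\GSp_{2m}$ by its character and similitude factor. So the parameters are conjugate under $[L,L]$.

Suppose that $L$ is of type $B_3$. Then $(x_0,\dots,x_3)$ is proportional to a short root. The displayed conditions force this root to be $\pm\epsilon_0$. So $L$ is the centralizer of $i^*$, and $s$ is central in $L$. Now $\varphi s^{-\deg}$ and $r\circ\varphi'$ take values in $\Spin_7$, where they are conjugate element by element. The second case applies.
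\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\sigma\otimes\pi$ be an irreducible subquotient of $\bfV$. By Proposition~\ref{prop:one}, the semisimple elements $\varphi_\sigma(\gamma)$ and $r_*\varphi_\pi(\gamma)$ are conjugate for every $\gamma$. By Lemma~\ref{lem:conj}, the two parameters are conjugate. Hence $z_{f,\gamma}-z'_{f,\gamma}$, in any number of variables, vanishes on every irreducible subquotient of $\bfV$. By Lemmas~\ref{lem:auto} and \ref{lem:unitary}, it is zero on $\bfV$.
\end{proof}

\end{document}
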